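\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathbf{j}}
\newcommand{\cp}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}

\begin{document}
\title{Rate Versus Maximum Likelihood Decoding Complexity for Linear STBCs of Arbitrary Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear space-time block code (STBC) is easy to decode when its maximum likelihood (ML) metric separates into groups of at most $\lambda$ real symbols, with $\lambda$ small. The highest rate compatible with a given $\lambda$ has been studied mainly for square codes, although longer codes achieve much higher rates.

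We prove that every such code, of any delay, has rate at most $1/2+\lambda/d$ complex symbols per channel use, where $d$ is the effective diversity order of its symbols. For trace-orthogonal unitary weight matrices, $d$ is the number $N$ of transmit antennas. In this class the rate $1/2+\lambda/N$ is attained if and only if $2\lambda$ divides $N$ and a Hadamard matrix of order $\lambda$ exists. We determine the structure and the minimal delay of the codes attaining it. In particular, the maximal rate is $1/2+2/N$ for single-symbol decoding when $4\mid N$, and $1/2+4/N$ for double-symbol decoding when $8\mid N$. Any fixed rate above $1/2$ forces the groups to grow linearly with $N$, even under conditional decoding.

Next, with no condition on the weight matrices, the columns or the delay, we show that a rate-one, full-diversity, single-symbol decodable linear STBC exists only for $N\le4$. Finally, for one receive antenna, we show that no white rate-one design has a larger mutual information than the Alamouti code.
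\end{abstract}

\section{Introduction}
Orthogonal designs \cite{Ala,TJC} give full diversity with symbol-by-symbol ML decoding, but they lose rate beyond two transmit antennas. Part of the loss is recovered by decoding a few real symbols jointly. Co-ordinate interleaved orthogonal designs (CIODs) \cite{KhR}, quasi-orthogonal designs \cite{Jaf,YGT} and multigroup decodable codes \cite{KaR} all do this. The question is how much rate a given group size can buy.

Khan and Rajan \cite{KhR} answered it for their class of square full-rank single-symbol decodable designs, and listed the rate and classification of non-square designs as open problems. The question for general group size was posed in \cite{RaR}. This paper treats arbitrary delay and arbitrary group size together.

\begin{defn}[$\lambda$-decodable design]
A design is an $L\times N$ matrix $S(x)=\sum_{i=1}^Kx_iA_i$ in $K$ \emph{real} variables, whose weight matrices $A_i\in\cp^{L\times N}$ are linearly independent over $\Real$. Its delay is $L$ and its rate is $\R=K/(2L)$. Put
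\[
M_{il}=A_i^HA_l,\qquad D_{il}=\tfrac12(A_i^HA_l+A_l^HA_i).
\]
The design is \emph{$\lambda$-decodable} if its variables are partitioned into groups of size at most $\lambda$ so that $D_{il}=0$ whenever $i$ and $l$ lie in different groups.
\end{defn}

Single-symbol decodable (SD) designs have $\lambda=2$, and double-symbol decodable designs have $\lambda=4$.

\begin{defn}[Orthonormal unitary-weight design]
A design is \emph{orthonormal} if $\tr D_{il}=N\delta_{il}$. It is an \emph{orthonormal unitary-weight design} (OUD) if also $A_i^HA_i=I_N$ for all $i$.
\end{defn}

Unitary weights and trace-orthogonality are standard design requirements \cite{HaH,GoD}. Orthogonal designs and the quasi-orthogonal design of \cite{Jaf} are OUDs. So is a CIOD made of two equal orthogonal designs, once each complex symbol is rotated by $45^\circ$ and scaled. The columns of an OUD need not be orthogonal, and the matrices $D_{il}$ need not commute.

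Our results are the following.
\begin{itemize}
\item \textbf{Every $\lambda$-decodable OUD satisfies $\R\le\frac12+\frac{\lambda}{N}$.} For other designs the bound holds with $N$ replaced by the effective diversity order (Theorem~\ref{rate}).
\item Equality is possible exactly when $2\lambda\mid N$ and a Hadamard matrix of order $\lambda$ exists. Every optimal code is a stack of copies of one orthogonal design, and the shortest are block diagonal, as CIODs are (Theorems~\ref{ach} and~\ref{class}).
\item \textbf{Among all SD linear STBCs, rate one and full diversity are compatible only for $N\le4$} (Theorem~\ref{one}).
\item With one receive antenna, the Alamouti code and the four-antenna CIOD maximize the mutual information among white rate-one designs (Theorem~\ref{mmi}).
\end{itemize}

Section~\ref{model} gives the channel model and earlier results. The rate bound is proved in Section~\ref{bound}, and the designs that meet it are constructed and characterized in Section~\ref{opt}. Section~\ref{sd} deals with SD designs having arbitrary weights, and Section~\ref{info} with mutual information. Section~\ref{disc} states what remains open.

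\section{Channel Model and Known Results}\label{model}
\subsection{Channel Model}
We write $\J=\sqrt{-1}$ and $\langle A,B\rangle=\tr A^HB$, and $\|\cdot\|$ is the Frobenius norm. The receiver knows the quasi-static Rayleigh channel $\mathbf H$ and observes $\mathbf V=S(x)\mathbf H+\mathbf W$, where $\mathbf W$ is white Gaussian noise. The quadratic part of the ML metric $\|\mathbf V-S(x)\mathbf H\|^2$ is $\sum_{i,l}x_ix_l\tr(\mathbf H^HD_{il}\mathbf H)$. Hence the groups of a $\lambda$-decodable design, which we always take to be encoded independently, are decoded separately. A code has full diversity if the difference of any two distinct codewords has rank $N$.

\begin{defn}[Effective diversity order]
For an orthonormal design,
\[
d=\frac{KN^2}{\sum_i\|A_i^HA_i\|^2}.
\]
\end{defn}

For $h\sim\mathcal{CN}(0,I_N)$, the received energy $\|A_ih\|^2$ of a symbol has mean $N$ and variance $\|A_i^HA_i\|^2$. So $d$ is the usual ratio of squared mean to variance \cite{NBP}, with the variance averaged over the symbols. We have $1\le d\le N$, and $d=N$ exactly for OUDs.

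Any $\lambda$-decodable code has an orthonormal description with the same groups. Different groups are already orthogonal for $\RE\langle\cdot,\cdot\rangle$, and orthonormalizing within a group only changes the co-ordinates of its signal set. The value of $d$ depends on the bases chosen, and our bound holds for every choice.

\subsection{Known Results}
For square designs with $N=2^a$, the maximal rate is $(a+1)/N$ for orthogonal designs \cite{TiH}. It is $2a/N$ for the SD designs of \cite{KhR} and for unitary-weight SD designs \cite{KSR}, and $4(a-1)/N$ for unitary-weight designs with $\lambda=4$ \cite{BaR}. Square Clifford designs with $\lambda$ a power of two are treated in \cite{RaR}. These arguments rely on anticommuting square matrices.

For non-square orthogonal designs without linear processing, Liang \cite{Lia} found the maximal rate $(m+1)/(2m)$ for $N=2m-1$ or $2m$. The corresponding minimal delay was found in \cite{AKP,AKM}. With linear processing and $N>2$, rate one is excluded in \cite{LiX}, and Wang and Xia \cite{WaX} proved the bounds $3/4$ and, for generalized designs, $4/5$. Rates of a particular family of rectangular SD designs appear in \cite{YGT}. For $\lambda=1$ and even $N$ our formulas agree with those of \cite{Lia,AKP,AKM}. Our concern is $\lambda\ge2$, where nothing is assumed about the form of $S^HS$ within a group.

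\section{The Rate of $\lambda$-Decodable Designs}\label{bound}
\subsection{An Inequality for Weight Matrices}
Let $X_a$ be the $L\times K$ matrix whose $i$th column is the $a$th column of $A_i$. For $h\in\cp^N$ let
\[
X(h)=\sum_ah_aX_a=[A_1h,\dots,A_Kh].
\]

\begin{lem}\label{key}
For any $A_1,\dots,A_K\in\cp^{L\times N}$,
\begin{equation}\label{main}
2\sum_{i,l}\|D_{il}\|^2+\sum_{i,l}(\tr D_{il})^2\ \ge\ \frac1L\Big(\sum_i\|A_i\|^2\Big)^2 .
\end{equation}
Equality holds iff the following three conditions hold:
\begin{itemize}
\item[] (E1) $\Omega=\sum_iA_iA_i^H$ is a multiple of $I_L$;
\item[] (E2) $\tr M_{il}$ is real for all $i,l$;
\item[] (E3) $X_aX_b^T+X_bX_a^T=0$ for all $a,b$, that is, $X(h)X(h)^T=0$ for all $h$.
\end{itemize}
\end{lem}

\begin{proof}
Put $Z_{ab}=X_aX_b^T$. From $\langle uv^T,u'v'^T\rangle=(u^Hu')(v^Hv')$ we get $\langle Z_{ab},Z_{ce}\rangle=\sum_{i,l}(M_{il})_{ac}(M_{il})_{be}$. Therefore
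\begin{equation}\label{zz}
\sum_{a,b}\|Z_{ab}\|^2=\sum_{i,l}(\tr M_{il})^2,\qquad
\sum_{a,b}\langle Z_{ab},Z_{ba}\rangle=\sum_{i,l}\tr (M_{il}^2).
\end{equation}
We also have $\sum_{i,l}\|M_{il}\|^2=\|\Omega\|^2$ and
\[
2\|D_{il}\|^2=\|M_{il}\|^2+\RE\tr (M_{il}^2),\qquad
(\tr D_{il})^2=\RE\big[(\tr M_{il})^2\big]+(\IM\tr M_{il})^2 .
\]
Thus the left side of (\ref{main}) equals
\[
\|\Omega\|^2+\sum_{i,l}(\IM\tr M_{il})^2+\frac12\sum_{a,b}\|Z_{ab}+Z_{ba}\|^2 .
\]
Finally $\|\Omega\|^2\ge(\tr\Omega)^2/L$, with equality iff (E1) holds.
\end{proof}

The numbers $\|D_{il}\|^2$ are, up to convention, the entries of the Hurwitz--Radon quadratic form of \cite{JiR}. The last step of the proof is that of the Welch bound \cite{Wel}, and bounds of that type were used for linear STBCs in \cite{LiV}. Applying the Welch bound directly to the vectors $A_ih$ of a $\lambda$-decodable OUD and averaging over $h$ gives only $\R\le(N+\lambda)/(N+1)$, which is never below one. The constant $1/2$ comes from the unconjugated products $Z_{ab}$.

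\subsection{The Rate Bound}
\begin{thm}\label{rate}
An orthonormal $\lambda$-decodable design of any delay satisfies
\[
\R\le\frac12+\frac{\lambda}{d}.
\]
A $\lambda$-decodable OUD satisfies
\[
\R\le\min\Big\{\frac12+\frac{\lambda}{N},\ 1+\frac{\lambda}{2N}\Big\}.
\]
\end{thm}

\begin{proof}
By orthonormality, $\sum_i\|A_i\|^2=KN$ and $\sum_{i,l}(\tr D_{il})^2=KN^2$. So (\ref{main}) becomes
\begin{equation}\label{energy}
\R\le\frac12+\frac1{KN^2}\sum_{i,l}\|D_{il}\|^2 .
\end{equation}
Only pairs within a group contribute, and
\begin{equation}\label{pair}
\|D_{il}\|^2\le\|M_{il}\|^2=\langle A_iA_i^H,A_lA_l^H\rangle\le\tfrac12\big(\|M_{ii}\|^2+\|M_{ll}\|^2\big).
\end{equation}
The sum in (\ref{energy}) is therefore at most $\lambda\sum_i\|M_{ii}\|^2=\lambda KN^2/d$. This proves the first claim, and an OUD has $d=N$.

For the remaining bound, apply (\ref{zz}) to a single group of size $g$ in an OUD. With sums taken over that group, the Cauchy--Schwarz inequality gives
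\[
\sum\tr(M_{il}^2)\le\sum(\tr M_{il})^2\le\sum(\tr D_{il})^2=gN^2 .
\]
Hence $2\sum\|D_{il}\|^2\le g^2N+gN^2\le gN(\lambda+N)$. Add over the groups and use (\ref{energy}).
\end{proof}

Thus a rate-one OUD needs $\lambda\ge N/2$. At high rates, grouping helps very little. A single group of $\lambda\le2N^2$ matrices, chosen among the $N\times N$ clock-and-shift matrices and their multiples by $\J$, already has rate $\lambda/(2N)$. No number of groups and no delay can add more than one to this.

\subsection{Conditional Decoding}
Join $i\ne l$ by an edge when $D_{il}\ne0$. Say that a design has \emph{width at most $w$} if its variables can be ordered so that each has fewer than $w$ later neighbours. A design that becomes $\lambda$-decodable after conditioning on $c$ variables has width at most $c+\lambda$. A design decoded on a junction tree \cite{NaR} with at most $w$ real variables per node has width at most $w$. The number of hypotheses examined by these decoders is exponential in $c+\lambda$ and in the node size, respectively.

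\begin{cor}
An OUD of width at most $w$ satisfies $w>(\R-\frac12)N/2$.
\end{cor}

\begin{proof}
There are at most $K(w-1)$ edges. So at most $K(2w-1)$ terms of the sum in (\ref{energy}) are non-zero, and each is at most $N$ by (\ref{pair}).
\end{proof}

\section{Designs of Maximal Rate}\label{opt}
\subsection{Construction}
The building block is an orthogonal design with the parameters found in \cite{Lia,AKP,AKM}. We describe it by exterior powers, because it arises in that form in the converse.

\begin{cons}[The design $\Theta_m$]\label{theta}
Let $\Lambda^m$ be the $m$th exterior power of $\cp^{2m}$, and let $c_a:\Lambda^m\to\Lambda^{m-1}$ be the adjoint of $e_a\wedge\cdot\,$. The operators $c_a^Hc_b$ give the standard action of $\mathfrak{gl}_{2m}$. Define the antiunitary Hodge operator $J$ on $\Lambda^m$ by $\alpha\wedge J\beta=\langle\beta,\alpha\rangle\,e_1\wedge\dots\wedge e_{2m}$. Then $J^2=(-1)^m$, and $Jg=\overline{\det g}\,gJ$ for every unitary $g$ on $\cp^{2m}$. Differentiating the latter relation gives
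\begin{equation}\label{star}
Jc_a^Hc_bJ^{-1}=\delta_{ab}I-c_b^Hc_a .
\end{equation}
For even $m$ let $V=\Lambda^m$ and $\sigma=J$. For odd $m$ let $V=\Lambda^m\oplus\Lambda^m$ and $\sigma(\alpha,\beta)=(-J\beta,J\alpha)$, with $c_a$ acting on both summands. In each case $\sigma^2=I$, so the vectors fixed by $\sigma$ form a Euclidean space of real dimension $\dim_\cp V$. On this space put
\[
\Theta_m(\xi)=\sqrt2\,[c_1\xi,\dots,c_{2m}\xi].
\]
\end{cons}

If $\sigma\xi=\xi$, then (\ref{star}) gives $\langle c_a\xi,c_b\xi\rangle=\delta_{ab}\|\xi\|^2-\langle c_a\xi,c_b\xi\rangle$. Hence $\Theta_m^H\Theta_m=\|\xi\|^2I_{2m}$. The rate of $\Theta_m$ is $\frac12+\frac1{2m}$ and its delay is
\[
\ell_m=\binom{2m}{m-1}\quad(m\text{ even}),\qquad \ell_m=2\binom{2m}{m-1}\quad(m\text{ odd}).
\]

The next construction is the co-ordinate interleaving of \cite{KhR} applied to $\lambda$ blocks (compare \cite{KaR,RaR}), with neighbouring blocks allowed to share an antenna.

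\begin{cons}\label{ciod}
Let $(w_{qp})$ be a Hadamard matrix of order $\lambda$. For $1\le p\le\lambda$, let $P_p$ be the $N\times N$ diagonal matrix whose $a$th entry is $\lambda$ times the length of $[a-1,a]\cap[(p-1)N/\lambda,\,pN/\lambda]$. Let $2m$ be the least even integer with $2m\ge\operatorname{rank}P_p$ for all $p$, and write $P_p=Q_p^HQ_p$ with $Q_p\in\cp^{2m\times N}$. Let $T_k$ be the weight matrices of $\Theta_m$ in orthonormal co-ordinates. The $k$th group consists of
\[
A_{kq}=\frac1{\sqrt\lambda}\begin{bmatrix}w_{q1}T_kQ_1\\ \vdots\\ w_{q\lambda}T_kQ_\lambda\end{bmatrix},\qquad q=1,\dots,\lambda .
\]
\end{cons}

\begin{thm}\label{ach}
Construction~\ref{ciod} gives a $\lambda$-decodable OUD with $\R>\frac12+\frac{\lambda}{N+3\lambda}$. If $N=2m\lambda$, then $\R=\frac12+\frac\lambda N$ and $L=\lambda\ell_m$. Any finite signal set in $\Real^\lambda$ gives full diversity after a generic rotation.
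\end{thm}

\begin{proof}
The Hermitian part of $A_{kq}^HA_{k'q'}$ is $\delta_{kk'}\lambda^{-1}\sum_pw_{qp}w_{q'p}P_p$. Since $\sum_pP_p=\lambda I$ and $\tr P_p=N$, the design is a $\lambda$-decodable OUD. Its rate is that of $\Theta_m$. We have $2m<N/\lambda+3$ in general, and $2m=N/\lambda$ when $2\lambda\mid N$.

Moreover $S^HS=\sum_{k,p}\eta_{kp}^2P_p$, where $\eta_{kp}=\lambda^{-1/2}\sum_qw_{qp}x_{kq}$. After a generic rotation, every non-zero difference of signal points in group $k$ has $\eta_{kp}\neq0$ for all $p$. For such a difference $S^HS$ is positive definite.
\end{proof}

\subsection{Characterization and Minimal Delay}
\begin{thm}\label{class}
A $\lambda$-decodable OUD of rate $\frac12+\frac\lambda N$ exists iff $N=2m\lambda$ for an integer $m$ and a Hadamard matrix of order $\lambda$ exists. Up to a unitary factor on the left and an orthogonal change of variables, every such design is
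\begin{equation}\label{stack}
S=\sqrt\lambda\begin{bmatrix}\Theta_m(\xi_1)Q_1\\ \vdots\\ \Theta_m(\xi_t)Q_t\end{bmatrix},\qquad t\ge\lambda,
\end{equation}
where each $Q_p\in\cp^{2m\times N}$ has orthonormal rows. The minimal delay is $\lambda\ell_m$. At that delay, (\ref{stack}) is $\sqrt\lambda\diag(\Theta_m(\xi_1),\dots,\Theta_m(\xi_\lambda))$ times a unitary matrix.
\end{thm}

\begin{proof}
Existence is Theorem~\ref{ach}. Conversely, suppose that the rate is $\frac12+\frac\lambda N$. Then equality holds throughout the proof of this bound. So (E1)--(E3) hold, every group has size $\lambda$, and $\|D_{il}\|^2=\|M_{il}\|^2=N$ within a group. We proceed in three steps.

\emph{Step 1: The structure of a group.} Take a group with indices $1,\dots,\lambda$. Within it, $M_{il}$ is Hermitian because $\|D_{il}\|=\|M_{il}\|$. It is unitary because it is a contraction with $\|M_{il}\|^2=N$. Put $U_l=M_{1l}$. Then $\|A_l-A_1U_l\|^2=N-\|U_l\|^2=0$, so $A_l=A_1U_l$. Since $U_iU_l=M_{il}$ is Hermitian, the $U_l$ are commuting Hermitian involutions. Hence $\cp^N$ is the orthogonal sum of non-zero spaces $C_\epsilon$, indexed by certain sign vectors $\epsilon\in\{\pm1\}^\lambda$, with $U_l=\epsilon_l$ on $C_\epsilon$. Write $n_\epsilon=\dim C_\epsilon$.

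For $l>\lambda$, the relation $D_{1l}=0$ gives $M_{1l}=\J F_l$ with $F_l$ Hermitian. The relations $D_{il}=0$ for $i\le\lambda$ then give $U_iF_l=F_lU_i$. So $F_l$ restricts to an operator $F_l'$ on $C_\epsilon$. By (E1), $\Omega=2\R N I=(N+2\lambda)I$. Computing $A_1^H\Omega A_1$ gives $\sum_{l>\lambda}F_l^2=(N+\lambda)I$, and therefore
\begin{equation}\label{lower}
\sum_{l>\lambda}\|F_l'\|^2=(N+\lambda)n_\epsilon .
\end{equation}

For a unit vector $h$, the real Gram matrix $(h^HD_{il}h)_{i,l}$ of the vectors $A_lh$ is block diagonal, with positive semi-definite blocks of trace $\lambda$. Its largest eigenvalue is at most $\lambda$, so $\sum_l(\RE\langle w,A_lh\rangle)^2\le\lambda$ for every unit vector $w$. The choice $w=\J A_1h$ gives $\sum_{l>\lambda}(h^HF_lh)^2\le\lambda$. The mean of $(h^HF_lh)^2$ over the unit sphere of $C_\epsilon$ is
\[
\frac{\|F_l'\|^2+(\tr F_l')^2}{n_\epsilon(n_\epsilon+1)} .
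\]
With (\ref{lower}) this yields $N+\lambda\le\lambda(n_\epsilon+1)$, that is, $n_\epsilon\ge N/\lambda$. So at most $\lambda$ sign vectors occur.

Orthonormality says that $\sum_\epsilon n_\epsilon\epsilon\epsilon^T=NI_\lambda$, so at least $\lambda$ occur. Hence there are exactly $\lambda$, each has $n_\epsilon=n:=N/\lambda$, and they form a Hadamard matrix.

\emph{Step 2: Separating the rows.} Replace the weights of the group by $\lambda^{-1/2}\sum_l\epsilon_lA_l=\sqrt\lambda\,A_1\Pi_\epsilon$, where $\Pi_\epsilon$ is the orthogonal projection onto $C_\epsilon$. Do the same in every group. This orthogonal change of variables preserves (E1)--(E3). The new weights satisfy $D_{il}=0$ for all $i\ne l$, and $M_{ii}=\lambda\Pi_i$ with $\Pi_i$ a projection of rank $n$.

Let $G=X(h)^HX(h)$. By (E3), $G\bar G=\bar GG=0$. So $G$ commutes with $G+\bar G=2\lambda\diag(h^H\Pi_ih)$, which means that
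\[
(h^H\Pi_ih-h^H\Pi_lh)\;h^HM_{il}h=0\quad\text{for all }h .
\]
Both factors are polynomials in the real co-ordinates of $h$. Thus $M_{il}=0$ whenever $\Pi_i\ne\Pi_l$.

Sort the variables into classes according to $\Pi_i$. The column spaces of different classes are orthogonal, and they span $\cp^L$ by (E1). After a unitary change of rows, each class occupies its own rows. There are at least $\lambda$ classes, since one group already supplies $\lambda$ different projections. In a class write $\Pi_i=Q^HQ$ with $Q\in\cp^{n\times N}$, and $A_i=\sqrt\lambda\,T_iQ$. The $T_i$ form an orthogonal design for $n$ antennas that satisfies (E1)--(E3).

\emph{Step 3: Identifying a class.} Suppose the class has $k$ variables. Write its design as $\sqrt2\,[Y_1x,\dots,Y_nx]$ with $x\in\Real^k$, and put $E_{ab}=Y_a^HY_b$. Orthogonality says that $E_{ab}+E_{ab}^T=\delta_{ab}I$. Multiply $Y_aY_b^T+Y_bY_a^T=0$ by $Y_c^H$ on the left and by $\bar Y_e$ on the right. This gives
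\begin{equation}\label{quad}
E_{ca}E_{eb}+E_{cb}E_{ea}=\delta_{eb}E_{ca}+\delta_{ea}E_{cb}.
\end{equation}
Taking adjoints and renaming indices gives $E_{cb}E_{ea}+E_{eb}E_{ca}=\delta_{cb}E_{ea}+\delta_{eb}E_{ca}$. By subtraction,
\[
E_{ca}E_{eb}-E_{eb}E_{ca}=\delta_{ea}E_{cb}-\delta_{cb}E_{ea}.
\]
So the $E_{ab}$ define a representation of $\mathfrak{gl}_n$ on $\cp^k$. It is an orthogonal sum of irreducible ones, because $E_{ab}^H=E_{ba}$.

By (\ref{quad}), $E_{aa}^2=E_{aa}$. By (E2), $\sum_aE_{aa}$ is real and hence symmetric, so it equals $\frac n2I$. All weights are therefore $0$--$1$ vectors with sum $n/2$. It follows that $n=2m$ is even and that every highest weight is $(1^m,0^m)$. An irreducible representation is determined by its highest weight \cite{FuH}. Thus $\cp^k$ is unitarily identified with $\Lambda^m\otimes\cp^\mu$ for some $\mu$, with $E_{ab}=c_a^Hc_b\otimes I$.

The families $(Y_a)$ and $(c_a\otimes I)$ have the same Gram matrix, and the ranges of each family span its target space. So they differ by a unitary factor on the left.

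Complex conjugation on $\cp^k$ sends $E_{ab}$ to $\delta_{ab}I-E_{ba}$. By (\ref{star}) and Schur's lemma, it equals $J\otimes\theta$ for an antiunitary $\theta$ with $\theta^2=(-1)^m$. For even $m$, the space $\cp^\mu$ has an orthonormal basis fixed by $\theta$. For odd $m$, it is an orthogonal sum of planes with orthonormal bases $u,\theta u$. Each such line or plane contributes one copy of Construction~\ref{theta}.

This proves (\ref{stack}), with $L=t\ell_m$ and $t\ge\lambda$. If $t=\lambda$, the projections $Q_p^HQ_p$ are those of a single group and add up to $I_N$. The $Q_p$ then stack to a unitary matrix.
\end{proof}

Table~\ref{tab} lists some values. For $\lambda=2$ and $N=4,8$, the optimum is attained by the CIODs of \cite{KhR}.

\begin{table}[ht]
\caption{Maximal rate of OUDs and minimal delay at that rate}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
 & \multicolumn{2}{c|}{Single-symbol ($\lambda=2$)} & \multicolumn{2}{c|}{Double-symbol ($\lambda=4$)}\\ \hline
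$N$ & Rate & Delay & Rate & Delay\\ \hline
8 & 3/4 & 8 & 1 & 8\\ \hline
16 & 5/8 & 112 & 3/4 & 16\\ \hline
24 & 7/12 & 1584 & 2/3 & 120\\ \hline
32 & 9/16 & 22880 & 5/8 & 224\\ \hline
\end{tabular}
\end{table}

\section{Single-Symbol Decodable Designs with Arbitrary Weights}\label{sd}
Full diversity does not force $d$ to be large. The generalized CIODs of \cite{KhR} are SD, have full diversity, and have rate above $2/3$ for every $N$, so their effective diversity order stays bounded. Theorem~\ref{rate} therefore leaves open whether badly conditioned weights could give rate one for many antennas. We show that they cannot.

\begin{thm}\label{one}
Every SD design has rate at most one. A full-diversity SD linear STBC of rate one exists iff $N\le4$.
\end{thm}

The corresponding result in \cite{KhR} assumes that the design is square and that the in-phase and quadrature weights of each symbol satisfy $D_{il}=0$. We assume neither.

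For $u,v\in\cp^N$ let $D(u,v)=(u^HD_{il}v)_{i,l}$. This $K\times K$ matrix is symmetric and block diagonal. Denote its block for the $k$th group by $D^{k}(u,v)$, and the matching columns of $X(h)$ by $X^{k}(h)$. Say that a group $\{A_1,A_2\}$ \emph{splits} if a real change of its basis makes $D_{12}=0$.

\begin{lem}\label{two}
Let $N\ge3$. Suppose that the $k$th group has two elements, does not split, and has a matrix of rank $N$ in its real span. Then the quadratic form $v\mapsto\det D^k(h,v)$
\begin{itemize}
\item[] (a) has rank three for generic $h$, and
\item[] (b) has rank two for some $h$ with $D^k(h,h)$ positive definite.
\end{itemize}
\end{lem}

\begin{proof}
Change the basis of the group and of $\cp^N$ so that $D_{11}=I$, and put $B=D_{12}$, $C=D_{22}$. The matrices $I,B,C$ are linearly independent. Otherwise $\sum_{i,l\le2}x_ix_lD_{il}=q_0(x)I+q_1(x)M$ with $M$ Hermitian and traceless and $q_0$ positive definite. Diagonalizing $q_0$ and $q_1$ simultaneously would then split the group.

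The determinant is a non-degenerate quadratic form on symmetric $2\times2$ matrices. So for (a) it suffices to find one $h$ with $h,Bh,Ch$ independent.

Suppose first that $B$ and $C$ commute. In a common orthonormal eigenbasis, $D^k(u,v)=\sum_a\bar u_av_aF_a$, where the $F_a$ are non-zero, real and positive semi-definite, and span a space of dimension three. Then $h=\sum_ae_a$ gives (a). If $F_a$ and $F_b$ are not proportional, their sum is positive definite and they are simultaneously diagonalizable by a congruence. So $h=e_a+e_b$ gives (b).

If $B$ and $C$ do not commute, some eigenvector $h$ of $B$ is not an eigenvector of $C$. Subtracting a real multiple of $A_1$ from $A_2$, we may assume that $Bh=0$. Then $D^k(h,v)=\diag(h^Hv,\,h^HCv)$, which gives (b).

Suppose that (a) fails in this case, so that $v\wedge Bv\wedge Cv=0$ for all $v$. Differentiating at $h$ gives $h\wedge Bv\wedge Ch=0$. The range of $B$ is also orthogonal to $h$, so $B=\beta ww^H\neq0$ for a vector $w$. Then $v\wedge w\wedge Cv=0$ for all $v$. Since $N\ge3$, the range of $C-\gamma I$ lies in $\cp w$ for some scalar $\gamma$. As $C$ is Hermitian, $\gamma$ is real and $C-\gamma I$ is a multiple of $ww^H$. This contradicts the independence of $I,B,C$.
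\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
For a group $\{A_1,A_2\}$, the vectors $A_1h,A_2h$ are independent over $\Real$ for generic $h$. Otherwise their ratio would be real and holomorphic in $h$, hence constant. Different groups give vectors orthogonal for $\RE\langle\cdot,\cdot\rangle$, so $K\le2L$.

Rate-one codes for $2\le N\le4$ are given in \cite{Ala,KhR}, and $N=1$ is trivial. Suppose that $K=2L$ and $N\ge5$, and that the code has full diversity. Then the span of every group contains a matrix of rank $N$. Replace each group that splits by two singletons, and call the resulting groups \emph{blocks}. Put $f_k(u,v)=\det D^k(u,v)$. Two blocks belong to the same \emph{class} if their $f_k$ are proportional.

\emph{Step 1: Each class is a rate-one design on its own rows.} Let $\mathcal W$ be a real subspace of $\cp^L$ with a real-orthonormal basis $(w_i)$. The matrix $\sum_iw_iw_i^T$ does not depend on the basis. Its squared norm is
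\[
\dim_\Real\mathcal W-\sum_{i,l}(\IM w_i^Hw_l)^2=\sum_i\operatorname{dist}(\J w_i,\mathcal W)^2 .
\]
So it vanishes iff $\mathcal W$ is a complex subspace. For generic $h$ the columns of $X(h)$ are a real basis of $\cp^L$. Therefore
\begin{equation}\label{poles}
\sum_kX^k(h)\,D^k(u,h)^{-1}X^k(h)^T=0
\end{equation}
when $u=h$. The left side is rational in $(\bar u,h)$, so (\ref{poles}) holds identically.

Fix a generic $h$. As a polynomial in $\bar u$, each $f_k(u,h)$ is irreducible: it is linear, or a quadratic form of rank three by Lemma~\ref{two}(a). Different classes give non-proportional polynomials. Otherwise $f_k/f_l$ would be a rational function of $h$ alone, real at $u=h$, and hence constant.

The part of (\ref{poles}) coming from one class thus has no pole in $\bar u$, because the other classes could not cancel it. It is homogeneous of degree $-1$ in $\bar u$, so it is zero. Putting $u=h$, we see that the vectors $A_ih$ of each class span, over $\Real$, a complex subspace. Hence $h^HM_{il}h=0$ for $i,l$ in different classes, and so $M_{il}=0$.

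The classes therefore have orthogonal column spaces. If class $c$ has $K_c$ variables and its column space has dimension $L_c$, then $K_c\le2L_c$ and $\sum_c L_c\le L$. This forces $K_c=2L_c$ for every $c$.

\emph{Step 2: There are no singletons.} In a class of singletons, scale the weights so that $M_{ii}=Q^HQ$ for one $n\times N$ matrix $Q$ of rank $n$. Then $A_i=T_iQ$, and the $T_i$ form a $1$-decodable OUD of rate one for $n$ antennas. Theorem~\ref{rate} gives $n\le2$. A group made of singletons would thus span only matrices of rank at most $4<N$.

\emph{Step 3: There are no pairs.} By Step~1 we may keep a single class, which consists of $L$ pairs. Choose $h$ for one pair by Lemma~\ref{two}(b). Since the $f_k$ are proportional, every $D^k(h,h)$ is positive definite, and we change bases so that $D(h,h)=I$.

The quadratic forms $f_k(h,\cdot)$ have rank two and a common radical $U$ of dimension $N-2$. For each $k$, the image of the linear map $v\mapsto D^k(h,v)$ has dimension exactly two, since dimension three would give a form of rank three. Its kernel is therefore $U$. Thus $D(h,v)=0$ for $v\in U$.

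Put $E(u,v)=\frac12X(u)^HX(v)$, so that $D(u,v)=E(u,v)+E(u,v)^T$. The matrices $\Pi=E(h,h)$ and $\Pi^T=I-\Pi$ have rank at most $K/2$. So they are complementary orthogonal projections of rank $L$, and $X(h)^H$ is injective with the same range as $\Pi$. In particular $E(h,v)=\Pi E(h,v)$. For $v\in U$ we get
\[
E(h,v)\Pi=-E(h,v)^T\Pi=-E(h,v)^T\Pi^T\Pi=0,
\]
and so $X(v)\Pi=0$. It follows that for $u,v\in U$ the matrix $D(u,v)$ commutes with $\Pi$, and $D(u,v)\Pi^T=E(u,v)$.

Write $\Pi^T=\frac12(I+\Gamma)$, where $\Gamma$ is antisymmetric. The $k$th diagonal $2\times2$ block of $\Gamma$ commutes with the symmetric matrices $D^k(u,v)$, $u,v\in U$. So either this block is zero or all those matrices are scalar. In both cases it contributes nothing to $\tr(\omega\Gamma)$, where $\omega$ is any product of the matrices $D(u,v)$ with $u,v\in U$. Hence $\tr(\omega\Pi^T)=\frac12\tr\omega$.

Take a basis $(u_a)$ of $U$ and form the Hermitian block matrices $\mathbf D=[D(u_a,u_b)]$ and $\mathbf E=[E(u_a,u_b)]$. We have shown that $\tr\mathbf D^p=2\tr\mathbf E^p$ for all $p\ge1$. The non-zero eigenvalues of $\mathbf D$ are thus those of $\mathbf E$, each taken twice. Since $\mathbf E$ is a Gram matrix of vectors in $\cp^L$, we get $\operatorname{rank}\mathbf D\le2L$.

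On the other hand, $\mathbf D$ is a direct sum over the $L$ pairs. Each pair spans a matrix $A$ of rank $N$, and $[u_a^HA^HAu_b]$ is a positive definite compression of its summand. So $\operatorname{rank}\mathbf D\ge(N-2)L$. This contradicts $N\ge5$.
\end{proof}

\section{Maximum Mutual Information of Rate-One Designs}\label{info}
With one receive antenna, the four-antenna CIOD has the same ergodic mutual information as the Alamouti code \cite{KhR}, namely
\[
C_2(\rho)=\E\log\Big(1+\frac\rho2\big(|h_1|^2+|h_2|^2\big)\Big).
\]
We show that, within a natural class, neither more antennas nor joint decoding improves on this value.

\begin{defn}[White design]
A rate-one design is \emph{white} if, after scaling, $\tr M_{il}=\delta_{il}$ for all $i,l$ and $\sum_iA_iA_i^H=2I_L$.
\end{defn}

By (E1) and (E2), every rate-one design in Theorem~\ref{class} is white. Let the $x_i$ be independent $\mathcal N(0,\frac12)$, and let the receiver observe $\sqrt\rho\,S(x)h$ in unit-variance complex noise, with $h\sim\mathcal{CN}(0,I_N)$ known. Let $G$ be the real $K\times K$ matrix of the map $x\mapsto S(x)h$. The mutual information per channel use is $\frac1K\E\log\det(I+\rho G^TG)$, with natural logarithms.

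\begin{thm}\label{mmi}
For all $N$, $L$ and $\rho$, the mutual information of a white rate-one design is at most $C_2(\rho)$.
\end{thm}

\begin{proof}
We use Gaussian integration by parts for the resolvent, a standard tool of random matrix theory. Write $G=\sum_\mu g_\mu G_\mu$, where the $g_\mu$ are independent standard real Gaussians and the $G_\mu$ correspond to the channels $e_a/\sqrt2$ and $\J e_a/\sqrt2$. Whiteness gives $\sum_\mu G_\mu^TG_\mu=\sum_\mu G_\mu G_\mu^T=I$.

For $t>0$ put $P=(I+tG^TG)^{-1}$, $Q=(I+tGG^T)^{-1}$ and $Z=GP$. Then $\partial Z/\partial g_\mu=QG_\mu P-tZG_\mu^TZ$, so
\begin{equation}\label{ibp}
\E\tr G^TZ=\E\sum_\mu\langle QG_\mu,G_\mu P\rangle-t\,\E\sum_\mu\tr\big[(G_\mu^TZ)^2\big].
\end{equation}
The first sum is at most $\frac12(\tr Q^2+\tr P^2)=\tr P^2$, since $G$ is square.

For the second sum, view the columns of $Z$ as vectors $z_i\in\cp^L$, and put $F_a=\sum_i(A_ie_a)z_i^T$. Then
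\[
\sum_\mu\tr\big[(G_\mu^TZ)^2\big]=\frac12\sum_a\RE\langle F_a,F_a^T\rangle\ge-\frac12\sum_a\|F_a\|^2 ,
\]
and $\sum_a\|F_a\|^2=\sum_{i,l}(\tr M_{il})z_i^Hz_l=\|Z\|^2$.

Let $\phi(t)=\frac1K\E\tr P$. The expectations of $\tr G^TZ$, $\tr P^2$ and $\|Z\|^2$ are $K(1-\phi)/t$, $K(\phi+t\phi')$ and $-K\phi'$, respectively. So (\ref{ibp}) yields
\begin{equation}\label{ode}
\frac{1-\phi}{t}\le\phi+\frac t2\phi' .
\end{equation}
For the Alamouti code the corresponding function is $\phi_0(t)=\int_0^\infty4se^{-2s}(1+ts)^{-1}ds$. One integration by parts shows that it satisfies (\ref{ode}) with equality. Therefore $t^2e^{-2/t}(\phi-\phi_0)$ is non-decreasing. It tends to zero as $t\to0$, so $\phi\ge\phi_0$. The mutual information is $\int_0^\rho(1-\phi(t))\,dt/t$, and the theorem follows.
\end{proof}

\section{Discussions}\label{disc}
For orthonormal unitary-weight designs, jointly decoding $\lambda$ real symbols buys at most $\lambda/N$ of rate above one half, however long the code. Co-ordinate interleaving of orthogonal designs achieves this whenever it can be achieved, and every optimal design has the stacked form (\ref{stack}). For single-symbol decoding, four antennas is the limit for rate one and full diversity among all linear STBCs.

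The following questions are not settled here.
\begin{itemize}
\item When $\lambda$ is a Hadamard order and $2\lambda\nmid N$, we only place the maximal rate of OUDs between $\frac12+\frac{\lambda}{N+3\lambda}$ and $\frac12+\frac\lambda N$.
\item For arbitrary weights, Theorem~\ref{rate} involves the effective diversity order and not the rank. The exact maximal rate of unrestricted full-diversity SD codes for $N\ge5$ does not follow from it or from Theorem~\ref{one}.
\item We do not know whether Theorem~\ref{mmi} holds without whiteness, or for several receive antennas.
\end{itemize}

\end{document}
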